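\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\title{A short proof of well-posedness for a non-smooth regularization of a forward-backward parabolic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bonetti, Colli and Tomassetti on existence, uniqueness and continuous dependence for a forward-backward diffusion equation regularized by a multivalued viscosity. The proof rests on one linear fact: the Dirichlet resolvent $(I-\Delta)^{-1}$ is a strict contraction in both $L^2$ and $L^\infty$. This yields an invariant interval for the concentration, chosen in advance from the data, on which the system is a Lipschitz ordinary differential equation in $L^2$. Three hypotheses of the original theorem turn out to be unnecessary, and the bounds on the concentration do not depend on the final time.
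\end{abstract}

\section{Introduction}

This note concerns a model for a species that diffuses in a solid, such as hydrogen in a metal, when phase separation and hysteresis are both present. The unknowns are the concentration $u$ and the chemical potential $\mu$.

\head{The viscous and the non-smooth regularizations.}
Mass balance and Fick's law give $\partial_tu=\Delta\mu$. If $\mu=\psi'(u)$ for a free energy $\psi$, this equation is backward parabolic wherever $\psi''(u)<0$. Novick-Cohen and Pego \cite{NP} studied the regularization obtained by adding a linear viscosity to $\mu$. Following a proposal of Tomassetti \cite{T}, Bonetti, Colli and Tomassetti \cite{BCT} added a further term $\beta(\partial_tu)$, where $\beta$ is a maximal monotone graph. The sign graph produces hysteresis, while the subdifferential of an indicator function constrains the rate $\partial_tu$.

\head{The initial boundary value problem.}
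In a domain $\Omega$ with boundary $\Gamma$, the system of \cite{BCT} reads
\begin{subequations}\label{P}
\begin{gather}
\partial_tu=\Delta\mu,\quad \mu=\partial_tu+\xi+\mu_\flat+\psi'(u),\quad \xi\in\beta(\partial_tu)\quad\text{in }\Omega\times(0,T),\\
\mu=0\quad\text{on }\Gamma\times(0,T),\qquad u(\cdot,0)=u_0\quad\text{in }\Omega.
\end{gather}
\end{subequations}
The given function $\mu_\flat$ accounts for the chemical potential imposed on the boundary. The main theorem of \cite{BCT} says that \eqref{P} is well posed without growth restrictions on $\beta$ or $\psi$, so that logarithmic potentials are included.

\head{Earlier proofs.}
The difficulty is to keep $u$ in a compact subset of the domain of $\psi$. This follows once $\mu$ is bounded. In \cite{BCT} the bound on $\mu$ comes from two successive estimates. The first is the energy estimate. The second is obtained by taking differences in time, and it involves the convex conjugate of the potential of $\beta$, a lower bound on $\psi''$, the derivative $\partial_t\mu_\flat$, and the initial values of $\mu$, $\xi$ and $\partial_tu$. A truncated problem is then solved, and both estimates are inspected again to check that they do not depend on the truncation.

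Bonetti, Colli, Scarpa and Tomassetti \cite{BCST1,BCST2} later included a term $-\delta\Delta u$ in the chemical potential. The limit $\delta\to0$ in \cite{BCST2} gives a second construction of solutions to \eqref{P}. It uses the same two estimates, together with Yosida approximations, a time discretization and compactness. We know of no other proof.

\head{The present argument.}
We need neither of the two estimates. At each time, $\mu$ solves an elliptic equation with datum $f=\mu_\flat+\psi'(u)$, and an explicit barrier shows that
\[
\|\mu\|_\infty\le\theta\|f\|_\infty,\qquad \theta=1-e^{-\operatorname{diam}\Omega}<1.
\]
Since $\theta<1$, for large $M$ the bound $|\psi'(u)|\le M$ implies $|\mu-\mu_\flat|\le M$. Hence $u$ cannot cross the levels at which $\psi'=\pm M$. The truncation can therefore be fixed beforehand, and Picard's iteration gives the solution.

Several ingredients are not ours. The reformulation through $(I+\beta)^{-1}$, the use of a truncation, the monotonicity estimate for differences, and the passage from a bound on $\mu-\mu_\flat$ to a bound on $u$ come from \cite{BCT}; we prove all of them below. For $\beta=0$ and no-flux boundary conditions, the view of the equation as an ordinary differential equation in a Banach space, with invariant intervals, is due to Novick-Cohen and Pego \cite{NP}. Schweizer \cite{S} used maximum principles for a related model of hysteresis in porous media. Exponential barriers are classical \cite[Theorem~3.7]{GT}. Our contribution is the strict inequality $\theta<1$ for the nonlinear elliptic problem, and its use to absorb the forcing $\mu_\flat$.

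\medskip
Section~\ref{sec:main} states the theorem and Section~\ref{sec:basic} contains the estimates. Continuous dependence and uniqueness are treated in Section~\ref{sec:dep}, and existence in Section~\ref{sec:ex}.

\section{Notation, assumptions, and main result}\label{sec:main}

Let $\Omega\subset\RR^3$ be a bounded smooth domain of diameter $d$, let $T>0$, and put
\[
Q:=\Omega\times(0,T),\quad H:=L^2(\Omega),\quad V:=H^1_0(\Omega),\quad W:=H^2(\Omega)\cap V.
\]
We write $(\cdot,\cdot)$ for the scalar product of $H$ and $\|\cdot\|_\infty$ for the norm of $L^\infty(\Omega)$. The operator $A:V\to V'$ is given by $\langle Av,w\rangle=\int_\Omega\nabla v\cdot\nabla w$. With $-\infty\le a<b\le+\infty$, we assume that
\begin{subequations}\label{H}
\begin{gather}
\psi\in C^2(a,b),\qquad \lim_{r\to a^+}\psi'(r)=-\infty,\qquad \lim_{r\to b^-}\psi'(r)=+\infty,\label{Hpsi}\\
u_0\in H,\qquad a<a_0\le u_0\le b_0<b\quad\text{a.e. in }\Omega,\label{Hu}\\
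\mu_\flat\in C^0([0,T];H),\qquad |\mu_\flat|\le m_\flat\quad\text{a.e. in }Q,\label{Hmu}\\
\beta\text{ is a maximal monotone graph in }\RR\times\RR,\qquad 0\in\beta(0),\label{Hbeta}
\end{gather}
\end{subequations}
for some constants $a_0$, $b_0$, $m_\flat$. By continuity, $\|\mu_\flat(t)\|_\infty\le m_\flat$ for every $t$.

The hypotheses of \cite{BCT} imply \eqref{H}. There $\beta=\partial\zeta$ with $\zeta$ convex, lower semicontinuous and $\zeta\ge\zeta(0)=0$, which gives \eqref{Hbeta}. It is also required there that $\psi\ge0$, that $\psi''$ be bounded below, and that $\mu_\flat\in H^1(0,T;H)$. We do not use these three conditions.

\head{Definition of solutions.}
As in \cite{BCT}, a \emph{weak solution} of \eqref{P} is a triplet $(u,\xi,\mu)$, with $u$ taking values in $(a,b)$ almost everywhere, such that
\begin{equation}\label{reg}
\begin{gathered}
u\in C^1([0,T];H),\qquad \xi\in C^0([0,T];H),\qquad \mu\in C^0([0,T];V),\\
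\psi'(u)\in H^1(0,T;H),
\end{gathered}
\end{equation}
$u(0)=u_0$, and, for every $t\in[0,T]$,
\begin{subequations}\label{weak}
\begin{gather}
\partial_tu(t)+A\mu(t)=0\quad\text{in }V',\label{weak1}\\
\mu(t)=\partial_tu(t)+\xi(t)+\mu_\flat(t)+\psi'(u(t)),\quad \xi(t)\in\beta(\partial_tu(t))\quad\text{a.e. in }\Omega.\label{weak2}
\end{gather}
\end{subequations}

\begin{theorem}[Existence and uniqueness]\label{main}
Assume \eqref{H}. Then \eqref{P} has exactly one weak solution. It is strong, in the sense that
\begin{equation}\label{strong}
\mu\in C^0([0,T];W),\qquad \partial_tu(t)=\Delta\mu(t)\quad\text{a.e. in }\Omega,\ \text{for all }t\in[0,T].
\end{equation}
The concentration takes its values in a compact subinterval of $(a,b)$ that depends only on $d$, $\psi$, $a_0$, $b_0$ and $m_\flat$. In particular, $u\in L^\infty(Q)$.

If $(u_i,\xi_i,\mu_i)$, $i=1,2$, are the solutions for two pairs of data $(u_{0i},\mu_{\flat i})$ satisfying \eqref{Hu}--\eqref{Hmu}, then
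\begin{multline}\label{dep}
\|u_1-u_2\|_{C^1([0,T];H)}+\|\xi_1-\xi_2\|_{C^0([0,T];H)}+\|\mu_1-\mu_2\|_{C^0([0,T];W)}\\
\le R\bigl(\|\mu_{\flat1}-\mu_{\flat2}\|_{C^0([0,T];H)}+\|u_{01}-u_{02}\|_H\bigr),
\end{multline}
where $R$ depends only on $\Omega$, $T$, $\psi$, $a_0$, $b_0$ and $m_\flat$.
\end{theorem}

Besides the contraction principle and Gronwall's lemma, we use the following textbook facts. First (see \cite[Chapter~9]{Bre2}), there is $\lambda>0$ such that $\lambda\|v\|_H^2\le\|\nabla v\|_H^2$ on $V$, the operator $I-\Delta:W\to H$ is bijective, and $W$ embeds continuously in $L^\infty(\Omega)$. Moreover,
\begin{equation}\label{ell}
v\in V,\ Av\in H\quad\Longrightarrow\quad v\in W,\quad Av=-\Delta v,\quad \|v\|_W\le C_\Omega\|\Delta v\|_H.
\end{equation}
Second (see \cite[Chapter~II]{Bre1}), the resolvent $J:=(I+\beta)^{-1}$ is a nondecreasing $1$-Lipschitz function on $\RR$. Hence $I-J$ is $1$-Lipschitz too. Since $J(0)=0$, the number $J(r)$ lies between $0$ and $r$.

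By \eqref{reg}, \eqref{weak1} and \eqref{ell}, every weak solution satisfies \eqref{strong}. Since $\xi\in\beta(w)$ if and only if $w=J(w+\xi)$, the equations \eqref{weak} are equivalent to
\begin{equation}\label{ref}
\partial_tu=\Delta\mu=J(\mu-f),\qquad \xi=\mu-f-\partial_tu,\qquad\text{where }f:=\mu_\flat+\psi'(u).
\end{equation}

\section{Basic estimates}\label{sec:basic}

\noindent\textbf{The linear resolvent.}
\emph{Set $K:=(I-\Delta)^{-1}:H\to W$ and $\theta:=1-e^{-d}$. For $h\in H$ and $h\in L^\infty(\Omega)$, respectively,}
\begin{equation}\label{K}
\|Kh\|_H\le\frac{1}{1+\lambda}\|h\|_H,\qquad \|Kh\|_\infty\le\theta\|h\|_\infty.
\end{equation}

Let $v=Kh$. Testing $v-\Delta v=h$ by $v$ gives the first inequality. For the second, translate $\Omega$ so that $0\le x_1\le d$ on $\overline\Omega$. The function $z(x):=(1-e^{-x_1})\|h\|_\infty$ satisfies
\[
z-\Delta z=\|h\|_\infty,\qquad 0\le z\le\theta\|h\|_\infty\quad\text{on }\overline\Omega.
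\]
Thus $y:=v-z$ obeys $y-\Delta y\le0$ in $\Omega$ and $y\le0$ on $\Gamma$. Testing by $y^+\in V$ gives $y^+=0$, so $v\le\theta\|h\|_\infty$. The same applies to $-h$.

\head{Estimates for the chemical potential.}
\emph{For each $f\in H$, the equation $\Delta\mu=J(\mu-f)$ has a unique solution $\mu=:Sf$ in $W$. It satisfies}
\begin{align}
\|Sf\|_\infty&\le\theta\|f\|_\infty&&\text{if }f\in L^\infty(\Omega),\label{Sinf}\\
\|\Delta Sf_1-\Delta Sf_2\|_H&\le\|f_1-f_2\|_H&&\text{for }f_1,f_2\in H.\label{Slip}
\end{align}

Indeed, the solutions are the fixed points of the map
\[
\Phi:H\to H,\qquad \Phi(\mu):=K\bigl(\mu-J(\mu-f)\bigr).
\]
For each $s\in\RR$, the function $r\mapsto r-J(r-s)$ is $1$-Lipschitz, and its value lies between $r$ and $s$. The first property and \eqref{K} show that $\Phi$ is a strict contraction, so $Sf$ exists and is unique. If $f$ is bounded, the second property and \eqref{K} show that $\Phi$ maps the set $\{\mu:\|\mu\|_\infty\le\|f\|_\infty\}$, which is closed in $H$, into its subset $\{\mu:\|\mu\|_\infty\le\theta\|f\|_\infty\}$. The fixed point therefore lies in this subset, which is \eqref{Sinf}.

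Next, put $\bar\mu=Sf_1-Sf_2$ and $\bar f=f_1-f_2$. As $J$ is nondecreasing and $1$-Lipschitz, we have $|\Delta\bar\mu|^2\le(\bar\mu-\bar f)\Delta\bar\mu$ almost everywhere. Integration gives
\[
\|\Delta\bar\mu\|_H^2\le-\|\nabla\bar\mu\|_H^2-(\bar f,\Delta\bar\mu)\le\|\bar f\|_H\|\Delta\bar\mu\|_H,
\]
and \eqref{Slip} follows.

\head{$L^\infty$ estimate for the concentration.}
\emph{Let $u\in C^1([0,T];H)$ satisfy $u(0)=u_0$ and $\partial_tu=J(p-g(u))$ a.e. in $Q$, where $|p|\le M$. Suppose that $k_*\le a_0$, $b_0\le k^*$, and that, for $r$ in the domain of the function $g$,}
\begin{equation}\label{sign}
g(r)\le-M\quad\text{if }r<k_*,\qquad g(r)\ge M\quad\text{if }r>k^*.
\end{equation}
\emph{Then}
\begin{equation}\label{trap}
k_*\le u(t)\le k^*\quad\text{a.e. in }\Omega,\ \text{for all }t\in[0,T].
\end{equation}

Where $u>k^*$ we have $p-g(u)\le0$, hence $\partial_tu\le0$. Consequently
\[
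\frac12\|(u(t)-k^*)^+\|_H^2=\int_0^t\bigl(\partial_tu,(u-k^*)^+\bigr)\,\mathrm ds\le0.
\]
The lower bound is obtained in the same way from $(k_*-u)^+$.

\section{Continuous dependence on the data}\label{sec:dep}

Take two weak solutions whose concentrations lie in a compact interval $[k_*,k^*]\subset(a,b)$, and let $L:=\max_{[k_*,k^*]}|\psi''|$. A bar denotes the difference of corresponding quantities. By \eqref{ref} we have $\mu_i(t)=Sf_i(t)$, so \eqref{Slip} gives
\begin{equation}\label{diff}
\|\partial_t\bar u(t)\|_H=\|\Delta\bar\mu(t)\|_H\le\|\bar f(t)\|_H\le\|\bar\mu_\flat(t)\|_H+L\|\bar u(t)\|_H.
\end{equation}
Gronwall's lemma yields
\[
\|\bar u\|_{C^0([0,T];H)}\le e^{LT}\bigl(\|\bar u_0\|_H+T\|\bar\mu_\flat\|_{C^0([0,T];H)}\bigr).
\]
Then \eqref{diff} controls $\bar f$, $\partial_t\bar u$ and $\Delta\bar\mu$ in $C^0([0,T];H)$. In view of \eqref{ell} and $\bar\xi=\bar\mu-\bar f-\partial_t\bar u$, we obtain \eqref{dep} with $R$ depending only on $\Omega$, $T$ and $L$.

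This implies uniqueness among all weak solutions, because each of them lies in some compact subinterval of $(a,b)$. Indeed, \eqref{strong} and $W\subset L^\infty(\Omega)$ show that $|\mu-\mu_\flat|\le M$ for some finite $M$. By \eqref{Hpsi} there are $k_*\in(a,a_0]$ and $k^*\in[b_0,b)$ for which $g=\psi'$ satisfies \eqref{sign}. So \eqref{trap} applies with $p=\mu-\mu_\flat$.

It remains to construct a solution lying in an interval that depends only on $d$, $\psi$, $a_0$, $b_0$ and $m_\flat$. This will also give the stated dependence of $R$.

\section{Existence of solutions}\label{sec:ex}

By \eqref{Hpsi}, the following number is finite and positive:
\[
M:=1+\max\Bigl\{2e^dm_\flat,\ \sup_{(a,b_0]}\psi',\ \sup_{[a_0,b)}(-\psi')\Bigr\}.
\]
Let $k^*$ be the smallest solution of $\psi'(r)=M$ in $(a,b)$, and let $k_*$ be the largest solution of $\psi'(r)=-M$. They exist by \eqref{Hpsi}, and the choice of $M$ gives $k_*<a_0\le b_0<k^*$. Since $\psi'<M$ on $(a,k^*)$ and $\psi'>-M$ on $(k_*,b)$, the function
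\[
g(r):=\begin{cases}-M&\text{if }r<k_*,\\ \psi'(r)&\text{if }k_*\le r\le k^*,\\ M&\text{if }r>k^*\end{cases}
\]
satisfies $|g|\le M$ on $\RR$. It also satisfies \eqref{sign}, and it is Lipschitz with constant $L:=\max_{[k_*,k^*]}|\psi''|$.

Consider the Cauchy problem in $H$
\begin{equation}\label{ode}
\partial_tu=\Delta S\bigl(\mu_\flat+g(u)\bigr),\qquad u(0)=u_0.
\end{equation}
By \eqref{Slip}, the right-hand side is continuous in $t$ and globally $L$-Lipschitz in $u$. Hence \eqref{ode} has a solution $u\in C^1([0,T];H)$: Picard's integral map is a contraction on $C^0([0,T];H)$ for the norm $\max_te^{-2Lt}\|v(t)\|_H$. Define
\[
f:=\mu_\flat+g(u),\qquad \mu:=Sf,\qquad \xi:=\mu-f-\partial_tu.
\]
Then $\partial_tu=\Delta\mu=J(\mu-\mu_\flat-g(u))$. For every $t$, the estimate \eqref{Sinf} gives
\begin{equation}\label{key}
\|\mu(t)-\mu_\flat(t)\|_\infty\le\theta(m_\flat+M)+m_\flat\le M-e^{-d}M+2m_\flat\le M.
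\end{equation}
So \eqref{trap} holds, and $g(u)=\psi'(u)$. The triplet $(u,\xi,\mu)$ therefore satisfies \eqref{ref}.

Finally we check \eqref{reg}. As $f\in C^0([0,T];H)$, the estimates \eqref{Slip} and \eqref{ell} give $\mu\in C^0([0,T];W)$, and then $\xi\in C^0([0,T];H)$. The map $t\mapsto\psi'(u(t))=g(u(t))$ is Lipschitz from $[0,T]$ to $H$, so it belongs to $H^1(0,T;H)$. Thus $(u,\xi,\mu)$ is a weak solution. The interval $[k_*,k^*]$ depends only on $d$, $\psi$, $a_0$, $b_0$ and $m_\flat$, and the proof of Theorem~\ref{main} is complete.\qed

\begin{remark}
The functions $\partial_tu=J(\mu-f)$ and $\xi=(I-J)(\mu-f)$ have the same sign, so \eqref{key} also gives $|\partial_tu|+|\xi|=|\mu-f|\le2M$ almost everywhere. None of $M$, $k_*$, $k^*$ depends on $T$ or on $\beta$. If $\mu_\flat$ is defined and bounded for all $t\ge0$, and continuous with values in $H$, the solution is therefore global and stays uniformly away from $a$ and $b$.
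\end{remark}

\begin{remark}
As in \cite{BCT}, the constant $R$ depends on the bounds assumed on the data, and this cannot be avoided. Take the same $\mu_\flat$ for both solutions and constant initial data $r_1,r_2\in[a_0,b_0]$. Then \eqref{weak2} at $t=0$ and \eqref{dep} give $|\psi'(r_1)-\psi'(r_2)|\le R\,|r_1-r_2|$. So $R$ must depend on $a_0$ and $b_0$ whenever $\psi''$ is unbounded.
\end{remark}

\end{document}
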